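\documentclass{amsart}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title{Gon\c{c}alves' inequality for two exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a complex polynomial $F(z)=\sum_{n=0}^N a_nz^n$, write $\norm{F}_p$ for its $L_p$ mean on the unit circle and $\norm{F}_0$ for its Mahler measure, and put $\rho=\abs{a_0a_N}/\norm{F}_0^2$.
Gon\c{c}alves, and later Borwein, Mossinghoff, and Vaaler, bounded $\norm{F}_q/\norm{F}_0$ from below in terms of $\rho$.
We show that
\[
\norm{F}_q\geq\frac{\norm{1+\rho z}_q}{\norm{1+z}_p}\,\norm{F}_p
\]
whenever $0\leq p\leq q\leq\infty$.
The case $p=0$ is the sharp form of their inequalities, and the case $\rho=1$ is Baernstein's monotonicity conjecture, recently proved by Zhang.
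We also show that binomials minimize $\norm{F}_q$ when $\norm{F}_p$ and $\abs{a_0a_N}$ are prescribed, provided that $p<q$ and $p\leq2$, and that this statement is false whenever $2<p<q$.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Let $e(t)=e^{2\pi it}$, and let
\begin{equation}\label{eqF}
F(z)=\sum_{n=0}^N a_nz^n=a_N\prod_{n=1}^N(z-\alpha_n)
\end{equation}
be a complex polynomial of degree $N\geq1$.
For $0<p<\infty$ set
\[
\norm{F}_p=\left(\int_0^1\abs{F(e(t))}^p\,dt\right)^{1/p}.
\]
This is a nondecreasing function of $p$, and it extends continuously to $[0,\infty]$.
Its value at $\infty$ is the maximum of $\abs{F}$ on the unit circle, and its value at $0$ is the Mahler measure
\[
\norm{F}_0=\exp\left(\int_0^1\log\abs{F(e(t))}\,dt\right)=\abs{a_N}\prod_{n=1}^N\max\{1,\abs{\alpha_n}\}.
\]
We ask how quickly $\norm{F}_p$ must grow with $p$.
Our answers do not depend on $N$, and they involve the quantities
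\[
C_p=\norm{1+z}_p,\qquad
\rho=\frac{\abs{a_0a_N}}{\norm{F}_0^2}=\prod_{n=1}^N\min\{\abs{\alpha_n},\abs{\alpha_n}^{-1}\}.
\]
Here $C_0=1$, $C_2=\sqrt2$, and $C_\infty=2$.
Also $0\leq\rho\leq1$, with $\rho=1$ exactly when every root lies on the unit circle.

In this notation, the inequality of Gon\c{c}alves \cite{Gon} reads $\norm{F}_2\geq\norm{F}_0(1+\rho^2)^{1/2}$.
Borwein, Mossinghoff, and Vaaler \cite[Theorem~1]{BMV} generalized it to
\begin{equation}\label{eqBMV}
\norm{F}_q\geq C_q\norm{F}_0\left(\frac{1+\rho^q}{2}\right)^{1/q}
\quad\text{and}\quad
\norm{F}_q\geq\norm{F}_0\left(1+\frac{q^2\rho^2}{4}\right)^{1/q},
\end{equation}
for $1\leq q\leq2$ and $1\leq q<\infty$, respectively.
Both bounds come from estimating the right side of
\begin{equation}\label{eqSharp}
\norm{F}_q\geq\norm{F}_0\norm{1+\rho z}_q,
\end{equation}
which is implicit in \cite{BMV} for $q\geq1$.
In fact \eqref{eqSharp} holds for all $q\geq0$.
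Arestov's integral inequality \cite{Are} gives $\norm{F}_q\geq\norm{a_0+a_Nz}_q$ in this range (see Gulzar \cite{Gul}), and one applies this after reflecting the roots to one side of the unit circle.
Binomials give equality, so \eqref{eqSharp} is the best bound that depends only on $\norm{F}_0$ and $\rho$.

These results do not compare two positive exponents.
For polynomials with all their roots on the unit circle, Baernstein conjectured (see \cite[Conjecture~2.2]{AM}) that
\begin{equation}\label{eqZhang}
\norm{F}_q\geq\frac{C_q}{C_p}\norm{F}_p\qquad(\rho=1,\ 0\leq p\leq q\leq\infty).
\end{equation}
The case $q=\infty$ goes back to Saff and Sheil-Small \cite{SS}, and for $p=2$ also to O'Hara and Rodriguez \cite{OR}.
The full conjecture was proved by Zhang \cite{Zha} in 2026.
Our first theorem applies to every polynomial and every pair of exponents, and it contains both \eqref{eqSharp} and \eqref{eqZhang}.

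\begin{thm}\label{thmMain}
For $F$ as in \eqref{eqF} and $0\leq p\leq q\leq\infty$, we have
\begin{equation}\label{eqMain1}
\norm{F}_q\geq\frac{\norm{1+\rho z}_q}{C_p}\,\norm{F}_p.
\end{equation}
If $2\leq p<q\leq\infty$ and $a_0\neq0$, and if $1/\ell=1/p-1/q$, then also
\begin{equation}\label{eqMain2}
\norm{F}_q\geq\left(1+\frac{\ell}{2\pi}\log\frac1\rho\right)^{-1/\ell}\frac{C_q}{C_p}\norm{F}_p
\geq\rho^{1/(2\pi)}\frac{C_q}{C_p}\norm{F}_p.
\end{equation}
\end{thm}

Equality holds in \eqref{eqMain1} for every binomial $a_0+a_Nz^N$ when $p=0$, and it holds throughout the theorem for $1+z^N$.
The bound \eqref{eqMain1} exceeds \eqref{eqSharp} as soon as $\norm{F}_p>C_p\norm{F}_0$.
We will see that the constant $1/(2\pi)=0.159\ldots$ in the first inequality of \eqref{eqMain2} cannot be lowered to $0.145$.

If we prescribe $\abs{a_0a_N}$ in place of $\rho$, then for $p\leq2$ we can find the best possible bound.
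Suppose that $a_0\neq0$.
We show in section~\ref{secProofs} that for each $p$ in $[0,\infty]$ there is a unique number $M_p\geq\abs{a_0a_N}^{1/2}$ with
\[
\norm{F}_p=\norm{M_p+\abs{a_0a_N}M_p^{-1}z}_p.
\]
In particular, $M_0$ is the Mahler measure of $F$.

\begin{thm}\label{thmCoeff}
Let $F$ be as in \eqref{eqF}, with $a_0\neq0$.
If $0\leq p\leq2$ and $p<q\leq\infty$, then $M_q\geq M_p$; that is,
\begin{equation}\label{eqCoeff}
\norm{F}_q\geq\norm{M_p+\abs{a_0a_N}M_p^{-1}z}_q.
\end{equation}
Equality holds if and only if $\abs{F}$ agrees on the unit circle with the modulus of a binomial $b_0+b_Nz^N$.
If instead $2<p<q\leq\infty$, then \eqref{eqCoeff} fails for some quadratic polynomial.
\end{thm}

Combined with the estimates for binomials in \cite[Section~2]{BMV}, this gives
\[
\norm{F}_q\geq C_q\left(\frac{M_p^q+\abs{a_0a_N}^qM_p^{-q}}{2}\right)^{1/q}
\quad\text{and}\quad
\norm{F}_q\geq M_p\left(1+\frac{q^2\abs{a_0a_N}^2}{4M_p^4}\right)^{1/q}
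\]
for $p\leq2$ and $p<q<\infty$, with $q\leq2$ in the first inequality.
At $p=0$ these are the bounds \eqref{eqBMV}.
For $p>0$ the theorem shows that $M_p>\norm{F}_0$ unless $\abs{F}$ is the modulus of such a binomial, so \eqref{eqCoeff} is strictly stronger than \eqref{eqSharp} for every other $F$.
When $p\leq2\leq q$, one can also obtain \eqref{eqCoeff} by averaging $\abs{F}^2$ over the $N$th roots of unity, in the manner of \cite{BMV}.
That argument needs $y^{q/2}$ to be convex, and it does not reach the range $0<p<q<2$.

Theorem~\ref{thmCoeff} and the case $p\leq2$ of Theorem~\ref{thmMain} rest on the following comparison with binomials, which allows a third exponent.

\begin{thm}\label{thmCompare}
Let $F$ be as in \eqref{eqF}, let $p$ and $s$ lie in $[0,2]$, and let $\max\{p,s\}\leq q\leq\infty$.
If $A$ and $B$ are nonnegative numbers with
\[
\norm{A+Bz}_p\leq\norm{F}_p
\quad\text{and}\quad
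AB\leq\rho\,\norm{F}_s^2/C_s^2,
\]
then $\norm{A+Bz}_q\leq\norm{F}_q$.
\end{thm}

For instance, take $p=s=2$, $A^2+B^2=\norm{F}_2^2$, and $2AB=\rho\norm{F}_2^2$.
We find that every polynomial satisfies
\begin{equation}\label{eqExamples}
\norm{F}_4^4\geq\left(1+\frac{\rho^2}{2}\right)\norm{F}_2^4
\quad\text{and}\quad
\norm{F}_\infty^2\geq(1+\rho)\norm{F}_2^2.
\end{equation}

Zhang's proof of \eqref{eqZhang} starts from a factorization that requires the roots to lie on the unit circle.
We do not use his theorem, and so we obtain a new proof of it.
We work with the Mahler measure of $\abs{F}^2-y$, and the key point is that its logarithm can decrease by at most $\log(1/\rho)$ in total as $y$ runs from $0$ to $\infty$.
Section~\ref{secPotentials} proves this and expresses powers of $y$ through logarithmic potentials.
Section~\ref{secProofs} deduces the three theorems.

\section{Logarithmic potentials}\label{secPotentials}

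Throughout this section $a_0\neq0$.
Define
\[
W(z)=F(z)\overline{F(1/\bar z)}=\sum_{j=-N}^Nc_jz^j,
\qquad w(t)=W(e(t))=\abs{F(e(t))}^2,
\]
so that $c_{-j}=\overline{c_j}$ and $c_N=\overline{a_0}a_N$.
For real $y$, put
\[
U(y)=\int_0^1\log\abs{w(t)-y}\,dt.
\]

\begin{lemma}\label{lemU}
The function $U$ is continuous, and $U(y)\geq\log\abs{a_0a_N}$ for all $y$.
If $0\leq y_1\leq y_2\leq\cdots\leq y_{2J}$, then
\begin{equation}\label{eqVariation}
\sum_{j=1}^J\bigl(U(y_{2j-1})-U(y_{2j})\bigr)\leq\log\frac1\rho.
\end{equation}
\end{lemma}

\begin{proof}
The number $U(y)$ is the logarithm of the Mahler measure of $z^N(W(z)-y)$.
This polynomial has degree $2N$, and its extreme coefficients $c_{\pm N}$ do not depend on $y$.
Its roots therefore vary continuously with $y$, and so does $U$.
If $n(r,y)$ counts its roots in $\abs{z}<r$, then Jensen's formula gives
\begin{equation}\label{eqJensen}
U(y)=\log\abs{a_0a_N}+\int_0^1n(r,y)\,\frac{dr}{r}.
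\end{equation}
This proves the lower bound.
Since $U(0)=2\log\norm{F}_0$, the integral in \eqref{eqJensen} equals $\log(1/\rho)$ when $y=0$.

Fix $r$ in $(0,1)$ so that the closed curve $t\mapsto W(re(t))$ avoids $0,y_1,\ldots,y_{2J}$.
Only finitely many $r$ are excluded.
The imaginary part of $W(re(t))$ is a real trigonometric polynomial of degree exactly $N$, because its coefficient of $e(Nt)$ is $c_N(r^N-r^{-N})/(2i)$.
It thus changes sign at most $2N$ times in a period.
The directions of these changes alternate, so the curve crosses the real axis downward at most $N$ times.

Let $n_+(y)$ and $n_-(y)$ count the values of $t$ modulo $1$ at which the curve crosses the ray $(y,\infty)$ upward and downward, respectively.
If $y$ is not on the curve, then the winding number about $y$ is $n_+(y)-n_-(y)$.
By the argument principle it is also $n(r,y)-N$.
Hence
\[
n(r,y)=n_+(y)+\bigl(N-n_-(y)\bigr).
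\]
Both terms on the right are nonnegative, the first is nonincreasing in $y$, and the second is nondecreasing.
It follows that
\[
\sum_{j=1}^J\bigl(n(r,y_{2j-1})-n(r,y_{2j})\bigr)
\leq\sum_{j=1}^J\bigl(n_+(y_{2j-1})-n_+(y_{2j})\bigr)
\leq n_+(0)\leq n(r,0).
\]
Integrating against $dr/r$ yields \eqref{eqVariation}.
\end{proof}

We will use \eqref{eqVariation} in an integrated form.

\begin{cor}\label{corShift}
Let $\xi$ and $\zeta$ be probability measures on an interval $[0,b]$, and suppose that $0\leq\xi([0,y])-\zeta([0,y])\leq\eta$ for all $y$.
Then
\[
\int U\,d\zeta\geq\int U\,d\xi-\eta\log\frac1\rho.
\]
\end{cor}

\begin{proof}
By Lemma~\ref{lemU}, the function $U$ is continuous and of bounded variation on $[0,b]$, with negative variation at most $\log(1/\rho)$.
The claim follows on integrating by parts:
\[
\int U\,d\zeta-\int U\,d\xi=\int_0^b\bigl(\xi([0,y])-\zeta([0,y])\bigr)\,dU(y).\qedhere
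\]
\end{proof}

To pass from $U$ to $L_p$ means, we write powers as superpositions of logarithms.
This general strategy is that of Arestov \cite{Are}.
The particular formulas we need belong to the theory of equilibrium measures in an external field \cite[Chapter~IV]{ST}, and we derive them for completeness.

For $0\leq a<b$, let $\omega_{a,b}$ be the arcsine distribution on $[a,b]$, with density $\pi^{-1}((x-a)(b-x))^{-1/2}$.
Let $\Delta(z)=\sqrt{(z-a)(z-b)}$ be the branch that is analytic off $[a,b]$ and asymptotic to $z$.
We use the classical identities
\begin{equation}\label{eqArcsine}
\int\log\abs{y-x}\,d\omega_{a,b}(x)=\log\frac{b-a}{4},
\qquad
\int\frac{d\omega_{a,b}(x)}{z-x}=\frac1{\Delta(z)},
\end{equation}
valid for $y\in[a,b]$ and $z\notin[a,b]$.
They imply that for $y\geq0$,
\begin{equation}\label{eqGreen}
\int\log\abs{y-x}\,d\omega_{0,b}(x)=\log\frac b4+G(y/b),
\qquad G(x)=\int_1^{\max\{1,x\}}\frac{dv}{\sqrt{v(v-1)}}.
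\end{equation}

Given $b>0$ and $\gamma>0$, define a probability measure on $[0,b]$ and a function on $[0,\infty)$ by
\begin{equation}\label{eqUllman}
\sigma_\gamma=\int_0^1\omega_{0,bu}\,\gamma u^{\gamma-1}\,du,
\qquad
E_\gamma(y)=\int_1^\infty G\left(\frac{y}{bu}\right)\gamma u^{\gamma-1}\,du.
\end{equation}
Up to a quadratic change of variable, $\sigma_\gamma$ is an Ullman distribution.
A mixture of this kind also appears, for a different purpose, in \cite[Section~5]{Zha}.
The function $E_\gamma$ vanishes on $[0,b]$ and is positive on $(b,\infty)$.
The substitution $bu=x(1-v^2)+bv^2$ shows that
\begin{equation}\label{eqDensities}
d\sigma_\gamma(x)=\frac{k(x)}{\pi}\sqrt{\frac{b-x}{x}}\,dx\quad(0<x<b),
\qquad
E_\gamma'(x)=k(x)\sqrt{\frac{x-b}{x}}\quad(x>b),
\end{equation}
where
\begin{equation}\label{eqk}
k(x)=2\gamma b^{-\gamma}\int_0^1\bigl(x(1-v^2)+bv^2\bigr)^{\gamma-1}\,dv.
\end{equation}
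From now on we abbreviate $T_p=\norm{F}_p/C_p$.

\begin{lemma}\label{lemPower}
For all positive $b$ and $\gamma$,
\begin{equation}\label{eqPower}
\int U\,d\sigma_\gamma+\int_0^1E_\gamma(w(t))\,dt
=\log\frac b4+\frac1\gamma\left(\left(\frac{4T_{2\gamma}^2}{b}\right)^{\gamma}-1\right).
\end{equation}
This quantity is at least $\log T_{2\gamma}^2$, with equality when $b=4T_{2\gamma}^2$.
\end{lemma}

\begin{proof}
By \eqref{eqGreen} and \eqref{eqUllman}, for $y\geq0$ we have
\[
\int\log\abs{y-x}\,d\sigma_\gamma(x)+E_\gamma(y)
=\log\frac b4-\frac1\gamma+\int_0^\infty G\left(\frac y{bu}\right)\gamma u^{\gamma-1}\,du.
\]
After a change in the order of integration, the last integral becomes
\[
\left(\frac yb\right)^\gamma\int_1^\infty\frac{v^{-\gamma}\,dv}{\sqrt{v(v-1)}}
=\left(\frac yb\right)^\gamma\frac{\sqrt\pi\,\Gamma(\gamma)}{\Gamma(\gamma+1/2)}
=\frac{(4y/b)^\gamma}{\gamma\,C_{2\gamma}^{2\gamma}},
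\]
since $C_{2\gamma}^{2\gamma}=4^\gamma\Gamma(\gamma+1/2)/(\sqrt\pi\,\Gamma(\gamma+1))$.
Now set $y=w(t)$ and integrate over $t$.
Fubini's theorem applies because $\log\abs{w(t)-x}$ is bounded above, and we obtain \eqref{eqPower}.
The last assertion follows from $v-1\geq\log v$.
\end{proof}

Next we represent a difference of two powers by a positive measure on an interval that avoids the origin.
This is where the restriction $p\leq2$ enters.
Put $\phi_\delta(y)=y^\delta/\delta$ for $\delta>0$, and $\phi_0(y)=\log y$.

\begin{lemma}\label{lemTwo}
Let $0<a<b$, $0\leq\mu\leq1$, and $\mu<\nu<\infty$.
There exist constants $\lambda>0$, $\tau>0$, and $K$, a probability measure $\sigma$ on $[a,b]$, and a continuous function $E$ on $(0,\infty)$ that vanishes on $[a,b]$ and is positive elsewhere, such that
\begin{equation}\label{eqTwo}
\phi_\nu(y)-\lambda\phi_\mu(y)=K+\tau\left(\int\log\abs{y-x}\,d\sigma(x)+E(y)\right)
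\end{equation}
for all $y>0$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_{a,b}$.
Let $Q$ be a real $C^2$ function on $(0,\infty)$ with $\int Q'\,d\omega=0$, and set
\[
h(x)=\int\frac{Q'(x)-Q'(v)}{x-v}\,d\omega(v).
\]
We claim that for some constant $K$ and all $y>0$,
\begin{equation}\label{eqRep}
Q(y)=K+\frac1\pi\int_a^b\log\abs{y-x}\,h(x)\abs{\Delta(x)}\,dx+\int_{I(y)}h(x)\abs{\Delta(x)}\,dx,
\end{equation}
where $I(y)$ is $[y,a]$ if $y<a$, is $[b,y]$ if $y>b$, and is empty otherwise.

If $Q$ is a polynomial, then so is $h$, and \eqref{eqArcsine} gives
\[
Q'(z)-h(z)\Delta(z)=\Delta(z)\int\frac{Q'(v)}{z-v}\,d\omega(v).
\]
This function is analytic off $[a,b]$, and it vanishes at infinity because $\int Q'\,d\omega=0$.
Its boundary values on the upper and lower sides of $[a,b]$ are $Q'(x)\mp ih(x)\abs{\Delta(x)}$.
By Cauchy's formula,
\[
Q'(z)=\frac1\pi\int_a^b\frac{h(x)\abs{\Delta(x)}}{z-x}\,dx+h(z)\Delta(z).
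\]
We take primitives in the upper half-plane, take real parts, and let $z$ tend to $y$.
Since $\Delta$ is negative to the left of $a$, imaginary on $(a,b)$, and positive to the right of $b$, the result is \eqref{eqRep}.
A general $Q$ can be approximated by polynomials in the $C^2$ norm on any compact interval in $(0,\infty)$ containing $[a,b]$, and a small linear correction preserves the condition $\int Q'\,d\omega=0$.
The corresponding functions $h$ converge uniformly on that interval, and the claim follows.

Now take $Q=\phi_\nu-\lambda\phi_\mu$, with $\lambda=\int v^{\nu-1}\,d\omega\big/\int v^{\mu-1}\,d\omega$.
It suffices to prove that $h>0$ on $(0,\infty)$, for then we may set
\begin{equation}\label{eqSigma}
d\sigma(x)=\frac{h(x)\abs{\Delta(x)}}{\pi\tau}\,dx\quad(a<x<b),
\qquad
E(y)=\frac1\tau\int_{I(y)}h(x)\abs{\Delta(x)}\,dx,
\end{equation}
with $\tau$ chosen so that $\sigma$ has mass $1$.
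Put $H(x)=xh(x)$ and $R(x)=xQ'(x)=x^\nu-\lambda x^\mu$.
From $\int Q'\,d\omega=0$ we get
\begin{equation}\label{eqH}
H(x)=\int\frac{R(x)-R(v)}{x-v}\,d\omega(v).
\end{equation}

If $\nu\geq1$, then $Q'(y)=y^{\nu-1}-\lambda y^{\mu-1}$ is strictly increasing, and so $h>0$.
Suppose that $\nu<1$, and write $S_\delta=\sin(\pi\delta)/\pi$.
Euler's formula
\begin{equation}\label{eqEuler}
x^{\delta-1}=S_\delta\int_0^\infty\frac{r^{\delta-1}}{x+r}\,dr\qquad(0<\delta<1)
\end{equation}
implies that
\[
\frac{x^\delta-v^\delta}{x-v}=S_\delta\int_0^\infty\frac{u^\delta\,du}{(x+u)(v+u)},
\]
and this last identity holds trivially for $\delta=0$.
By \eqref{eqH} and \eqref{eqArcsine}, therefore,
\begin{equation}\label{eqHStieltjes}
H(x)=\int_0^\infty\frac{S_\nu u^\nu-\lambda S_\mu u^\mu}{\sqrt{(a+u)(b+u)}}\,\frac{du}{x+u}.
\end{equation}
This is plainly positive if $\mu=0$.

For $\mu>0$ we use the following observation.
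If $m(u)$ is not almost everywhere zero and $(u-u_0)m(u)\geq0$ for some $u_0\geq0$, then for $x>0$,
\begin{equation}\label{eqSign}
\frac{d}{dx}\left((x+u_0)\int_0^\infty\frac{m(u)}{x+u}\,du\right)
=\int_0^\infty\frac{(u-u_0)m(u)}{(x+u)^2}\,du>0,
\end{equation}
provided that the first integral converges absolutely.
The numerator in \eqref{eqHStieltjes} changes sign once, from negative to positive, so $(x+u_0)H(x)$ is strictly increasing for some $u_0>0$.
Since $R(0)=0$, equation \eqref{eqH} shows that $H(x)\to\int Q'\,d\omega=0$ as $x\to0+$.
Hence $H>0$ on $(0,\infty)$.
\end{proof}

Our last lemma compares the two representations when they have the same right endpoint $b$.

\begin{lemma}\label{lemOrder}
Let $\sigma$ and $E$ be given by \eqref{eqSigma}, and let $0<\gamma\leq\min\{1,\nu\}$.
Then $\sigma([0,y])\leq\sigma_\gamma([0,y])$ and $E(y)\geq E_\gamma(y)$ for all $y>0$.
\end{lemma}

\begin{proof}
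We first show that the positive function $H/k$ is nondecreasing on $(0,\infty)$.
If $\nu\geq1$, then $R$ is convex, so $H$ is nondecreasing by \eqref{eqH}, while $k$ is nonincreasing by \eqref{eqk}.

Suppose that $\nu<1$, so that $\gamma<1$ as well.
Apply \eqref{eqEuler} to the integrand of \eqref{eqk}, and substitute $r=u-(b+u)v^2$.
This gives
\begin{align*}
k(x)&=2\gamma b^{-\gamma}S_\gamma\int_0^\infty\int_0^{\sqrt{u/(b+u)}}\bigl(u-(b+u)v^2\bigr)^{\gamma-1}\,dv\,\frac{du}{x+u}\\
&=L\int_0^\infty\frac{u^{\gamma-1/2}}{\sqrt{b+u}}\,\frac{du}{x+u}
\end{align*}
for a constant $L>0$.
Fix $x_0>0$, and let $\kappa=H(x_0)/k(x_0)>0$.
By \eqref{eqHStieltjes},
\[
H(x)-\kappa k(x)=\int_0^\infty\bigl(g(u)-\kappa L\bigr)\frac{u^{\gamma-1/2}}{\sqrt{b+u}}\,\frac{du}{x+u},
\]
where
\[
g(u)=u^{\nu-\gamma}\bigl(S_\nu-\lambda S_\mu u^{\mu-\nu}\bigr)\sqrt{\frac{u}{a+u}}.
\]
The set on which $g$ is positive is a half-line, and $g$ is strictly increasing there.
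As the integral vanishes at $x=x_0$, the set on which $g>\kappa L$ is nonempty, so it has the form $(u_0,\infty)$.
By \eqref{eqSign}, the function $(x+u_0)(H(x)-\kappa k(x))$ is increasing.
Thus $H(x)/k(x)\geq\kappa$ for $x\geq x_0$, as required.

Now define $\psi(x)=0$ for $x\leq a$, and
\[
\psi(x)=\frac{H(x)}{\tau k(x)}\sqrt{1-\frac ax}
\]
for $x>a$.
Then $\psi$ is nondecreasing.
Comparing \eqref{eqDensities} with \eqref{eqSigma}, we see that $d\sigma=\psi\,d\sigma_\gamma$, and that $E'=\psi E_\gamma'$ on $(b,\infty)$.
Both measures have mass $1$, so the nondecreasing function $\psi-1$ has integral zero against $\sigma_\gamma$.
Its integral over each interval $[0,y]$ is therefore nonpositive, which is the first assertion.
It also follows that $\psi(b)\geq1$, and hence $E\geq E_\gamma$ on $(b,\infty)$.
On $(0,b]$ we have $E\geq0=E_\gamma$.
\end{proof}

\section{Proofs of the theorems}\label{secProofs}

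We begin with the comparison theorem.
Recall that for nonnegative $A$ and $B$, the mean $\norm{A+Bz}_p$ is continuous and symmetric in $A$ and $B$.
By subharmonicity it is nondecreasing in each of them.

\begin{proof}[Proof of Theorem~\ref{thmCompare}]
If $AB=0$ or $p=q$, the conclusion follows from $\norm{F}_p\leq\norm{F}_q$.
We may thus assume that $p<q$ and $AB>0$, which forces $a_0\neq0$.
The case $q=\infty$ is a limit of the cases with finite $q$, and the case $A=B$ follows on replacing $B$ by smaller numbers that tend to it.
So suppose that $q<\infty$ and $A>B>0$.

Apply Lemma~\ref{lemTwo} with $a=(A-B)^2$, $b=(A+B)^2$, $\mu=p/2$, and $\nu=q/2$.
The function $\abs{A+Be(t)}^2$ has distribution $\omega_{a,b}$, so
\[
D_\delta=\int_0^1\phi_\delta(w(t))\,dt-\int\phi_\delta\,d\omega_{a,b}
\]
has the same sign as $\norm{F}_{2\delta}-\norm{A+Bz}_{2\delta}$.
We know that $D_\mu\geq0$, and we must show that $D_\nu\geq0$.
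Integrate \eqref{eqTwo} once with $y=w(t)$ and once against $\omega_{a,b}$, and subtract.
By \eqref{eqArcsine} and the identity $(b-a)/4=AB$, we obtain
\begin{equation}\label{eqDeficit}
D_\nu-\lambda D_\mu=\tau\left(\int U\,d\sigma+\int_0^1E(w(t))\,dt-\log AB\right).
\end{equation}
It remains to check that the right side is nonnegative.

If $s=0$, then $AB\leq\abs{a_0a_N}$, and this follows from Lemma~\ref{lemU} and $E\geq0$.
If $s>0$, put $\gamma=s/2$.
Using Lemma~\ref{lemOrder}, Corollary~\ref{corShift} with $\eta=1$, and Lemma~\ref{lemPower}, we find that
\begin{align*}
\int U\,d\sigma+\int_0^1E(w(t))\,dt
&\geq\log\rho+\int U\,d\sigma_\gamma+\int_0^1E_\gamma(w(t))\,dt\\
&\geq\log(\rho T_s^2)\geq\log AB.\qedhere
\end{align*}
\end{proof}

For exponents larger than $2$, we compare two of the measures $\sigma_\gamma$ directly.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
If $p\leq2$, then Theorem~\ref{thmCompare} applies with $s=p$, $A=T_p$, and $B=\rho T_p$, because $\norm{1+\rho z}_p\leq C_p$.
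Its conclusion is \eqref{eqMain1}.

We turn to \eqref{eqMain2}, where by continuity we may assume that $q<\infty$.
Put $\mu=p/2\geq1$ and $\nu=q/2$, and let $b>0$.
By \eqref{eqUllman} we have $E_\nu\geq E_\mu$ and
\[
\sigma_\gamma([0,y])=\int\min\{1,y/x\}^\gamma\,d\omega_{0,b}(x).
\]
Hence, for $0<y\leq b$,
\[
0\leq\sigma_\mu([0,y])-\sigma_\nu([0,y])\leq\int_y^b\frac yx\,d\omega_{0,b}(x)=\frac{2\sqrt{y(b-y)}}{\pi b}\leq\frac1\pi.
\]
Writing $v=2/\sqrt b$, we deduce from Corollary~\ref{corShift} and \eqref{eqPower} that
\[
\frac2p\bigl((vT_p)^p-1\bigr)-\frac2q\bigl((vT_q)^q-1\bigr)\leq\frac1\pi\log\frac1\rho.
\]
Choose $b$ so that $(vT_p)^p=(vT_q)^q$.
The common value is $(T_p/T_q)^\ell$, and therefore
\[
\left(\frac{T_p}{T_q}\right)^\ell\leq1+\frac{\ell}{2\pi}\log\frac1\rho\leq\rho^{-\ell/(2\pi)}.
\]
This is \eqref{eqMain2}.

It remains to prove \eqref{eqMain1} for $p>2$.
The case $p=q$ is immediate.
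So is the case $\rho\leq2/5$, since then $\norm{1+\rho z}_q\leq7/5<C_2\leq C_p$.
Suppose that $p<q$ and $2/5<\rho\leq1$.
On the unit circle, $\abs{1+\rho z}^2=(1-\rho)^2+\rho\abs{1+z}^2$.
The triangle inequality in $L_{q/2}$ and the bound $C_q^2\geq2$ give
\[
\norm{1+\rho z}_q^2\leq(1-\rho)^2+\rho C_q^2\leq\frac{1+\rho^2}{2}\,C_q^2.
\]
The concave function $\sqrt\rho-(1+\rho^2)/2$ is nonnegative at $2/5$ and at $1$, so $(1+\rho^2)/2\leq\sqrt\rho\leq\rho^{1/\pi}$ in our range.
Thus $\norm{1+\rho z}_q\leq\rho^{1/(2\pi)}C_q$, and \eqref{eqMain1} follows from \eqref{eqMain2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCoeff}]
Let $c=\abs{a_0a_N}=\abs{c_N}$.
We first check that $M_p$ is well defined.
For $0<p<\infty$, Lemma~\ref{lemPower} with $b=4T_p^2$ and Lemma~\ref{lemU} give
\begin{equation}\label{eqFloor}
\log T_p^2\geq\log c+\int_0^1E_{p/2}(w(t))\,dt.
\end{equation}
So $\norm{F}_p\geq\sqrt c\,C_p$, and by continuity this holds for $0\leq p\leq\infty$.
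Since
\[
\abs{M+cM^{-1}e(t)}^2=M^2+c^2M^{-2}+2c\cos2\pi t,
\]
the mean $\norm{M+cM^{-1}z}_p$ increases strictly and continuously from $\sqrt c\,C_p$ to $\infty$ as $M$ increases from $\sqrt c$.
Hence $M_p$ exists and is unique, and \eqref{eqCoeff} is equivalent to $M_q\geq M_p$.
For $p\leq2$, inequality \eqref{eqCoeff} is Theorem~\ref{thmCompare} with $s=0$, $A=M_p$, and $B=c/M_p$.

If $\abs{F}=\abs{b_0+b_Nz^N}$ on the unit circle, then $\abs{b_0b_N}=c$ and $M_p=\max\{\abs{b_0},\abs{b_N}\}$ for every $p$, so equality holds.
Conversely, suppose that $M_p=M_q=A$, and put $B=c/A$, $a=(A-B)^2$, and $b=(A+B)^2$.
We claim that
\begin{equation}\label{eqEquality}
w\leq b\quad\text{and}\quad c_0\geq A^2+B^2.
\end{equation}
If $q=\infty$, then $w\leq b$ by the definition of $M_\infty$, and $M_p\leq M_2\leq M_\infty$ forces $c_0=A^2+B^2$.
If $q<\infty$, then $a\leq w\leq b$.
Indeed, when $A>B$ the left side of \eqref{eqDeficit} is zero, so $E(w(t))=0$ almost everywhere.
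When $A=B$ we have $T_q^2=c$, so $E_{q/2}(w(t))=0$ by \eqref{eqFloor}.
The average of $W$ over the $N$ points where $c_Nz^N=-c$ is $c_0-2c$, so $c_0\geq a+2c=A^2+B^2$.
This proves \eqref{eqEquality}.

The average of $W$ over the $N$ points where $c_Nz^N=c$ is $c_0+2c$.
By \eqref{eqEquality}, it follows that $c_0=A^2+B^2$ and that $w$ attains its maximum $b$ at each of these points.
The trigonometric polynomial $w(t)-c_0-2\Re(c_Ne(Nt))$ then has $N$ double zeros in a period and degree less than $N$, so it vanishes identically.
Thus $\abs{F}=\abs{A+c_NA^{-1}z^N}$ on the unit circle.

Finally, let $2<p<q\leq\infty$.
Write $\theta=2\pi t$, and for $0<\epsilon<a<1$ set
\[
Y=a+4\cos^2\theta,\qquad w=Y+\epsilon\sin\theta.
\]
By the Fej\'er--Riesz theorem, $w=\abs{F(e(t))}^2$ for a quadratic polynomial $F$ with $\abs{a_0a_2}=1$.
For $1<\delta<\infty$, the number $x_\delta=(M_{2\delta}-M_{2\delta}^{-1})^2$ is determined by
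\[
\int_0^1(x_\delta+4\cos^2\theta)^\delta\,dt=\int_0^1w^\delta\,dt.
\]
Expanding in $\epsilon$ with $a$ fixed, we find that $x_\delta=a+\Lambda_\delta(a)\epsilon^2+O(\epsilon^3)$, where
\[
\Lambda_\delta(a)=\frac{(\delta-1)\int_0^1Y^{\delta-2}\sin^2\theta\,dt}{2\int_0^1Y^{\delta-1}\,dt}.
\]
Since $\max w=a+4+\epsilon^2/16$, the expansion also holds for $\delta=\infty$, with $\Lambda_\infty(a)=1/16$.

As $a\to0+$, the quantity $\Lambda_\delta(a)$ has exact order $a^{\delta-3/2}$ if $1<\delta<3/2$, and exact order $\log(1/a)$ if $\delta=3/2$.
If $3/2<\delta<\infty$, then the identity
\[
(2\delta-3)\int_0^1\abs{\cos\theta}^{2\delta-4}\sin^2\theta\,dt=\int_0^1\abs{\cos\theta}^{2\delta-2}\,dt
\]
shows that
\[
\lim_{a\to0+}\Lambda_\delta(a)=\frac1{16}\left(1+\frac1{2\delta-3}\right).
\]
In every case, $\Lambda_{p/2}(a)>\Lambda_{q/2}(a)$ when $a$ is small.
Fixing such an $a$ and then taking $\epsilon$ small, we obtain $M_p>M_q$.
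\end{proof}

We close with some remarks on the best lower bound for $\norm{F}_q/\norm{F}_p$ in terms of $\rho$.
Theorem~\ref{thmMain} gives this bound when $p=0$ or $\rho=1$, but we have not determined it for $p>0$ and $0<\rho<1$.
The polynomial $9+z$ has $\rho=1/9$ and $(T_2/T_\infty)^2=1.64>1+2(0.145)\log9$, which justifies our comment on the constant in \eqref{eqMain2}.

For $0<p\leq2$ and $p<q<\infty$, Theorem~\ref{thmCompare} does determine the best bound asymptotically: it is
\[
1+\left(\frac{q-p}{4}+o(1)\right)\rho^2\qquad(\rho\to0).
\]
Indeed, $\norm{1+xz}_p=1+px^2/4+O(x^4)$, so $1+\rho z$ attains this size.
In the other direction, fix $0<s<p$.
We may suppose that $\norm{F}_p=1$ and $\norm{F}_q\leq1+q\rho^2$, and H\"older's inequality then gives $\norm{F}_s=1+O(\rho^2)$, uniformly in $F$.
Taking $x=\rho T_s^2$, $A=1/\norm{1+xz}_p$, and $B=xA$ in Theorem~\ref{thmCompare}, we get
\[
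\norm{F}_q\geq1+\frac{q-p}{4C_s^4}\,\rho^2+O(\rho^4).
\]
The assertion follows because $C_s\to1$ as $s\to0$.

One might therefore guess that $C_p$ can be replaced by $\norm{1+\rho z}_p$ in \eqref{eqMain1}, but this is false.
The polynomial $F(z)=(1+z)(2-z)$ has $\rho=1/2$ and $\norm{F}_4^4/\norm{F}_2^4=23/18$.
This lies strictly between the lower bound $9/8$ from \eqref{eqExamples} and the value $33/25$ attained by the binomial $2+z$.

\end{document}
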